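\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand\M{{\mathcal M}}
\newcommand\T{{\mathcal T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\title{Regular portraits and branching subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Self-similar groups, branched groups, tree automata, regular tree languages}
\subjclass[2020]{20E08, 68Q45}

\begin{document}

\begin{abstract}
Bartholdi and Noce showed that a closed, recurrent, level-transitive group of tree isometries is regularly branched exactly when its portraits form a regular tree language. We give a short proof from the definitions, based on one observation: two elements that can be read from the same states of the automaton lie in the same coset of the maximal branching subgroup. The proof does not need level-transitivity, and yields branching on the original tree.
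\end{abstract}

\maketitle

\section{Introduction}
A finite automaton sorts its inputs into finitely many classes, and a subgroup of finite index sorts the elements of a group into finitely many cosets. For self-similar groups, a direct comparison of these two partitions proves the characterization of regularly branched groups found by Bartholdi and Noce~\cite{BN}.

\subsection{Regular languages}
A \emph{tree automaton}~\cite{Rabin} reads a labelled infinite rooted tree by assigning a state to each vertex, and the sets of labellings accepted by such automata are called \emph{regular}. All that the automaton knows about a subtree is the set of states from which it can read it. Two subtrees for which this set is the same may therefore be exchanged wherever they occur. This is the tree version of the easy half of the Myhill--Nerode theorem~\cite{Nerode}, and we need nothing else from automata theory.

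\subsection{Self-similar groups}
An isometry of a regular rooted tree $\T$ is encoded by its \emph{portrait}, which records at each vertex how the children of that vertex are permuted. A group of isometries thus becomes a tree language. The group is \emph{self-similar} if the subtrees of its portraits are again among its portraits. It is \emph{regularly branched} if some subgroup of finite index contains the copy of itself acting below any given vertex.

Groups whose portraits are defined by finitely many forbidden patterns are called \emph{finitely constrained}. By results of Grigorchuk~\cite{Gri} and \v{S}uni\'c~\cite{Sun}, the level-transitive ones are the closures of the self-similar, level-transitive groups that branch over a level stabilizer. Ceccherini-Silberstein, Coornaert, Fiorenzi and \v{S}uni\'c showed that a closed, shift-invariant regular language is a sofic tree shift~\cite[\S9]{CCFS}. Penland and \v{S}uni\'c proved that a sofic tree shift group is finitely constrained if it is normalized by a recurrent, level-transitive group~\cite[Theorem~A]{PS}. Together, these results give one route from regularity to branching.

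Bartholdi and Noce~\cite{BN} take a more direct route, which is the closest to ours. They trim the automaton, and form the subgroup generated by the quotients $gh^{-1}$ of elements accepted from a common initial state. By exchanging subtrees they copy each generator below \emph{some} vertex. They then take a normal closure, spread the copies over their levels by conjugation, and choose a common multiple $m$ of these levels. This gives branching on the tree in which $m$ levels are merged into one.

We keep their exchange of subtrees and their use of the pigeonhole principle. What changes is that we compare elements having the \emph{same set} of states, initial or not. The exchange then works at \emph{every} vertex, and all the other steps can be omitted.

\subsection{Main results and their consequences}

\begin{theorem}[= Theorem~\ref{thm1}]\label{thmA}
Let $G\le\Aut\T$ be self-similar.
\begin{enumerate}[label=(\roman*)]
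\item If $G$ is closed and regularly branched, then its portraits form a regular language.
\item If $G$ is recurrent and its portraits form the language of an automaton with $s$ states, then $G$ is regularly branched, over a subgroup of index at most $2^s$.
\end{enumerate}
\end{theorem}

For closed recurrent groups the two properties are thus equivalent. This is the main theorem of~\cite{BN}, without its hypothesis of level-transitivity. The automaton in~(i) is essentially the one in~\cite{BN}; the labelling of vertices by cosets also appears in~\cite{GS}. We define its transitions so that no branch structure or tower of finite quotients is needed. The same definition gives the second theorem of~\cite{BN}:

\begin{theorem}[= Theorem~\ref{thm2}]\label{thmB}
The portraits of a contracting, regularly branched group form a regular language.
\end{theorem}

As a supplement, which is not used in the proofs of the theorems above, we show that level-transitivity can take the place of recurrence.

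\begin{theorem}[= Theorem~\ref{thm3}]\label{thmC}
A self-similar, level-transitive group whose portraits form a regular language is regularly branched.
\end{theorem}

Consequently Theorem~\ref{thmB} has a converse under either hypothesis (Corollary~\ref{cor}). Example~\ref{example} shows that the two hypotheses cannot both be removed from the characterization of closed groups.

Sections~\ref{sec:groups} and~\ref{sec:automata} fix the definitions for groups and for automata. All the proofs are in Section~\ref{sec:main}; they use none of the results quoted above.

\section{Branched groups}\label{sec:groups}

\subsection{Isometries and portraits}
Let $X$ be a finite non-empty alphabet. The tree $\T$ has vertex set $X^*$, root the empty word $\epsilon$, and an edge from $v$ to $vx$ for each $v\in X^*$ and $x\in X$. Its group of root-preserving isometries, $\Aut\T$, acts on the left. For $g\in\Aut\T$, let $\sigma_g\in\Sym(X)$ be its restriction to $X$, and define its \emph{section} $g@v\in\Aut\T$ at a vertex $v$ by
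\[g(vw)=g(v)\,(g@v)(w)\qquad(w\in X^*).\]

\begin{dfn}[Portraits]
The \emph{portrait} of $g$ is the labelling $v\mapsto\sigma_{g@v}$ of $\T$.
\end{dfn}

Each labelling $X^*\to\Sym(X)$ is the portrait of exactly one isometry, and we identify the two. The part of $g$ lying on the subtree $vX^*$ is then $g@v$. We give $\Aut\T$ the product topology of $\Sym(X)^{X^*}$.

\begin{dfn}[Self-similar, recurrent, contracting and level-transitive groups]
A group $G\le\Aut\T$ is \emph{self-similar} if it contains all sections of its elements. A self-similar group is \emph{recurrent} if, given $g\in G$ and $v\in X^*$, some $f\in G$ fixes $v$ and satisfies $f@v=g$. It is \emph{contracting} if there is a finite set $F\subseteq G$ such that each $g\in G$ has $g@v\in F$ for all sufficiently long $v$. A group is \emph{level-transitive} if each $X^n$ is a single orbit.
\end{dfn}

\subsection{Branching subgroups}
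For $k\in\Aut\T$, let $v*k$ be the isometry that maps $vw$ to $v\,k(w)$ and fixes the vertices outside $vX^*$. The map $k\mapsto v*k$ is a homomorphism, and $u*(v*k)=uv*k$. The rule $(fg)@v=(f@g(v))(g@v)$ shows that
\begin{equation}\label{eq:graft}
f\cdot(v*k)\text{ is the portrait $f$ with its subtree at $v$ replaced by }(f@v)k.
\end{equation}

\begin{dfn}[Regularly branched groups]
A subgroup $K\le G$ is \emph{branching} if $x*K\le K$ for all $x\in X$. The group $G$ is \emph{regularly branched} if it has a branching subgroup of finite index.
\end{dfn}

In the wreath product notation of~\cite{BN}, the condition on $K$ reads $K^X\le\psi(K)$. Following Bartholdi, Siegenthaler and Zalesskii~\cite[\S1]{BSZ}, put
\[G_\#=\{k\in\Aut\T: v*k\in G\text{ for all }v\in X^*\}.\]
This is a group, it lies in $G$ because $\epsilon*k=k$, and it is branching because $v*(x*k)=vx*k$. To prove that $G$ is regularly branched, it therefore suffices to bound the index of $G_\#$.

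\section{Automata on infinite trees}\label{sec:automata}

\begin{dfn}[Muller automata and regular languages]
A \emph{Muller tree automaton} $\M=(Q,A,\delta,Q_i,Q_f)$ consists of finite sets $Q$ of states and $A$ of labels, transitions $\delta\subseteq Q\times A\times Q^X$, initial states $Q_i\subseteq Q$, and a family $Q_f\subseteq2^Q$. A \emph{run} on a labelling $p\colon X^*\to A$ is a map $r\colon X^*\to Q$ such that
\begin{itemize}
\item $(r(v),p(v),(r(vx))_{x\in X})\in\delta$ for every vertex $v$;
\item along each infinite ray from the root, the set of states occurring infinitely often belongs to $Q_f$.
\end{itemize}
The run is \emph{accepting} if in addition $r(\epsilon)\in Q_i$. The \emph{language} of $\M$ is the set of labellings that have an accepting run. Languages of this form are called \emph{regular}.
\end{dfn}

From now on $A=\Sym(X)$. Note that a run may start in any state. For $g\in\Aut\T$ we put
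\[S(g)=\{r(\epsilon): r\text{ is a run of $\M$ on }g\}\subseteq Q.\]

\begin{rem}
This is the usual Muller condition. The wording in~\cite{BN} tests instead the set of all states met along a ray. Our results hold for that reading too, apart from the value of the bound $2^s$. Indeed, such an automaton is simulated by a usual one that remembers the set of states met so far, and each automaton constructed below has the same language under both readings.
\end{rem}

\section{Main results}\label{sec:main}
We begin with the standard exchange of subtrees, which is also used in~\cite{BN,PS}.

\begin{lem}\label{lem:exchange}
Let the group $G\le\Aut\T$ be the language of $\M$. If $g=f@v$ with $f\in G$, and if $h\in\Aut\T$ satisfies $S(h)=S(g)$, then $v*(g^{-1}h)\in G$.
\end{lem}
\begin{proof}
Let $r$ be an accepting run on $f$. Its part on $vX^*$ is a run on $g$, so $r(v)\in S(g)=S(h)$. Replace that part by a run on $h$ starting in $r(v)$. The states at $v$ and at the root are unchanged, and every ray either avoids $v$ or ends in the new part. By~\eqref{eq:graft} we have an accepting run on $f\cdot(v*(g^{-1}h))$. This element and $f$ both belong to $G$, hence so does $v*(g^{-1}h)$.
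\end{proof}

\begin{thm}\label{thm1}
Let $G\le\Aut\T$ be self-similar.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is closed and regularly branched, then it is a regular language.
\item If $G$ is recurrent and is the language of an automaton with $s$ states, then $[G:G_\#]\le2^s$. In particular, $G$ is regularly branched.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $K$ be a branching subgroup of finite index. Take $Q=Q_i=\{gK:g\in G\}$ and $Q_f=2^Q$, and let $(C,\sigma,(C_x)_{x\in X})$ be a transition when
\begin{equation}\label{eq:delta}
\text{every $t\in\Aut\T$ with $\sigma_t=\sigma$ and $t@x\in C_x$ for all $x\in X$ belongs to $C$.}
\end{equation}

Let $g\in G$. If $\sigma_t=\sigma_g$ and $t@x=(g@x)k_x$ with $k_x\in K$, then $t=g\prod_x(x*k_x)\in gK$ by~\eqref{eq:graft}. So $(gK,\sigma_g,((g@x)K)_{x\in X})$ is a transition. Applying this to all sections of $g$ shows that $v\mapsto(g@v)K$ is an accepting run on $g$.

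Conversely, let $r$ be a run on $t\in\Aut\T$. For $n\ge0$, form $t_n$ from $t$ by replacing the subtree at each $v\in X^n$ by an element of $r(v)$. By~\eqref{eq:delta}, the property $t_n@v\in r(v)$ passes from level $n$ up to the root, so $t_n\in r(\epsilon)\subseteq G$. Since $G$ is closed, $t=\lim t_n\in G$.

(ii) Let $g,h\in G$ satisfy $S(g)=S(h)$. For every vertex $v$, recurrence provides $f\in G$ with $f@v=g$, so $v*(g^{-1}h)\in G$ by Lemma~\ref{lem:exchange}. This says that $g^{-1}h\in G_\#$. Thus the set $S(g)\subseteq Q$ determines the coset $gG_\#$, and there are at most $2^s$ cosets.
\end{proof}

This completes the proof of the main theorem. For contracting groups, a few more states make the limit in~(i) unnecessary.

\begin{thm}\label{thm2}
A contracting, regularly branched group $G$ is a regular language.
\end{thm}
\begin{proof}
Let $K$ be a branching subgroup of finite index, and let $F$ be as in the definition of contracting groups. The states, all initial, are the cosets $gK$ with $g\in G$ and the singletons $\{h\}$ with $h\in F$. The transitions are given by~\eqref{eq:delta}, and $Q_f$ consists of the sets of states at least one of which is a singleton.

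Given $g\in G$, choose $n$ such that $g@v\in F$ whenever $|v|\ge n$. Put $r(v)=(g@v)K$ for $|v|<n$ and $r(v)=\{g@v\}$ for $|v|\ge n$. Since~\eqref{eq:delta} remains true when the $C_x$ shrink, $r$ is an accepting run on $g$.

Conversely, let $r$ be a run on $t$. The states are non-empty sets, so for $C=\{h\}$ condition~\eqref{eq:delta} forces $\sigma=\sigma_h$ and $C_x=\{h@x\}$. Hence, if $r(v)=\{h\}$, then all states below $v$ are singletons and $t@v=h$. Every ray meets a singleton, so by K\"onig's lemma there is a level on which $r(v)=\{t@v\}$ throughout. As before, the property $t@v\in r(v)$ passes up to the root, and $t\in G$.
\end{proof}

We turn to the supplement. The middle step of its proof adapts a lemma from~\cite[\S1]{BSZ}, proved there for groups already known to be regularly branched.

\begin{thm}\label{thm3}
If a self-similar, level-transitive group $G$ is a regular language, then it is regularly branched.
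\end{thm}
\begin{proof}
Consider the groups $K_v=\{k\in\Aut\T:v*k\in G\}$. If $k\in K_v$ and $S(h)=S(k)$, then Lemma~\ref{lem:exchange} with $f=v*k$ gives $k^{-1}h\in K_v$, so $h\in K_v$. Each $K_v$ is thus a union of fibres of $S$, and only finitely many distinct groups $K_v$ occur. Moreover $K_{uv}\le K_v$ by self-similarity, since $(uv*k)@u=v*k$. Fix a letter $x$. The decreasing sequence $(K_{x^m})_{m\ge0}$ is then constant from some index $n$ on.

We claim that $K_{uv}=K_v$ for all $u\in X^*$ and $v\in X^n$. For $f\in G$ and $w\in X^*$ we have
\[f\,(w*k)\,f^{-1}=f(w)*\big((f@w)\,k\,(f@w)^{-1}\big),\]
so conjugation by $f@w$ maps $K_w$ onto $K_{f(w)}$. Choose $f\in G$ with $f(uv)=x^{|u|+n}$. Then $f@u\in G$ maps $v$ to $x^n$, and its section at $v$ is $f@uv$. Conjugation by the single element $f@uv$ therefore maps $K_{uv}$ onto $K_{x^{|u|+n}}$ and $K_v$ onto $K_{x^n}$. These images coincide, which proves the claim. It follows that $v*K_v\le G_\#$ for all $v\in X^n$.

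Finally, suppose that $g,h\in G$ agree on $X^n$ and that $S(g@v)=S(h@v)$ for all $v\in X^n$. By Lemma~\ref{lem:exchange}, the element $k_v=(g@v)^{-1}(h@v)$ lies in $K_v$, so $h=g\prod_{v\in X^n}(v*k_v)\in gG_\#$. These conditions divide $G$ into finitely many classes, so $G_\#$ has finite index.
\end{proof}

\begin{cor}\label{cor}
Let $G$ be a self-similar group that is closed or contracting, and is also recurrent or level-transitive. Then $G$ is regularly branched if and only if its portraits form a regular language.
\end{cor}
\begin{proof}
Theorems~\ref{thm1}(i) and~\ref{thm2} give one implication, and Theorems~\ref{thm1}(ii) and~\ref{thm3} give the other.
\end{proof}

\begin{exa}\label{example}
Let $X=\{x,y,z\}$ and let $\tau$ be the transposition $(y\ z)$. Let $G$ consist of the portraits with labels in $\{1,\tau\}$ at the vertices $x^n$, $n\ge0$, and trivial labels elsewhere. This is an infinite, closed, self-similar group. It is the language of the automaton with $Q=Q_i=\{q,e\}$, $Q_f=2^Q$ and transitions
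\[(q,1,(q,e,e)),\qquad(q,\tau,(q,e,e)),\qquad(e,1,(e,e,e)).\]
However, $y*k\in G$ only for $k=1$. Every branching subgroup of $G$ is therefore trivial, and $G$ is not regularly branched.
\end{exa}

\end{document}
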